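\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{notas}[teo]{Notations}
\def\R{\mathbb R}\def\C{\mathbb C}\def\I{\mathbb I}\def\Sp{\mathbb S}\def\E{\mathbb E}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cP{\mathcal P}\def\cL{\mathcal L}
\def\ca{\mathbf a}\def\Ta{\mathbb T(\mathbf a)}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\Hess}{Hess}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}\DeclareMathOperator{\gen}{span}

\begin{document}
\title{Frame completions of higher order:\\ spurious local minimizers at arbitrary redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

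\begin{abstract}
Let $\cF_0$ be a finite sequence in $\C^d$, and complete it by adding vectors with prescribed norms. Massey, Rios and Stojanoff proved that every local minimizer of the frame potential among these completions is global. We ask whether the same holds, once enough vectors are added, for the potential $\sum_{i,j}|\langle f_i,f_j\rangle|^{2t}$ that is used to compute projective $t$-designs. The answer is negative. For every $t\ge9$ and all large $d$ there is a fixed family $\cF_0$ such that every sequence of norms of large enough total weight admits both a completion that is an exact design and a local minimizer that is not. If a family $\cF_0$ of fixed size may depend on the norms, this happens for every $t\ge5$, with local minimizers that are strict up to phases and survive perturbations of $\cF_0$. In the other direction, we bound the error of all local minimizers independently of the number of added vectors, and we identify a necessary condition for failure that cannot be met when $t\le2$. As applications, the higher order analogues of Strawn's conjecture and of the frame homotopy theorem for prescribed frame operators are false.
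\end{abstract}

\noindent AMS subject classification: 42C15, 05B30, 90C26.

\noindent Keywords: frame completions, frame potential, projective designs, local minimum.

\tableofcontents

\section{Introduction}

A sequence $\cF=\{f_i\}_{i=1}^n$ in $\C^d$ is a tight frame when $\sum_i|\langle x,f_i\rangle|^2$ is a positive multiple of $\|x\|^2$. Benedetto and Fickus \cite{BF} found that, among sequences of $n\ge d$ unit vectors, the tight frames are exactly the local minimizers of the frame potential $\sum_{i,j}|\langle f_i,f_j\rangle|^2$. Thus this non-convex function has no \emph{spurious} local minimizers, that is, local minimizers that are not global. Several proofs are given in \cite{MNSV}.

This property is very stable. It holds for arbitrary prescribed norms \cite{Phys}. Massey, Rios and Stojanoff \cite{MRS} showed that it still holds when an arbitrary initial family $\cF_0$ is kept fixed and only the added vectors move, and that the frame potential can be replaced by any strictly convex potential. From this they deduced Strawn's conjecture \cite{Strawn} that the frame operator distance has no spurious local minimizers.

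The frame potential is the first member of the sequence
\[
\FP_t(\cF)=\sum_{i,j}|\langle f_i,f_j\rangle|^{2t},\qquad t\ge1 .
\]
Welch's lower bound for $\FP_t$ \cite{Welch} is attained exactly when $\sum_i|\langle x,f_i\rangle|^{2t}$ is a multiple of $\|x\|^{2t}$. Such sequences are the weighted projective $t$-designs, which we call tight of order $t$; see \cite{Wal}. Local minimization of potentials of this kind is the usual way of computing designs \cite{SW,Wom}. The problem of enlarging a given set to a design is studied in \cite{ZZ}. It is therefore natural to ask:
\begin{quote}
\emph{Given $t$, $d$ and $\cF_0$, is every local minimizer of $\FP_t$ among the completions of $\cF_0$ global, provided that enough vectors are added?}
\end{quote}

Several results point to a positive answer. Designs of every large size exist \cite{SZ}. Sloan and Womersley \cite{SW} proved that stationary configurations on the sphere with small mesh norm are designs. When sequences are replaced by probability measures, local minimizers are global \cite[Section 7]{BGMPV}. For related kernel energies with free weights, a large number of points excludes local minimizers whose error is bounded away from zero \cite{LKS}. Some other models do have spurious minimizers for every number of parameters \cite{ZBGL}. For $\FP_t$, however, one cannot obtain such examples by repeating a fixed bad configuration, as Theorem \ref{bound} shows.

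In this paper we answer the question in the negative. Our main result (Theorem \ref{main}) provides, for every $t\ge9$ and all large $d$, a single family $\cF_0$ of $n_0$ unit vectors for which spurious local minimizers exist for \emph{every} number $k\ge n_0$ of added unit vectors, although tight completions exist as well. The same family works for arbitrary prescribed norms. For $t\ge5$ we obtain spurious minimizers that are strict up to phases, with a family $\cF_0$ that depends on the norms but whose size does not (Theorem \ref{strict}).

The examples come from an analysis of what can go wrong. We show that spurious minimizers with many vectors must accumulate on a design at whose points some non-constant polynomial has zero gradient and zero Hessian (Theorem \ref{criterion}). This is impossible for $t\le2$. For larger $t$ and high dimension there are designs with far fewer points than a count of parameters suggests. This leaves room for a polynomial whose set of local minima contains such a design in its closure, and arbitrarily many vectors can then be placed at these minima.

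Some cases remain open. We do not decide the orders $t=3,4$, nor the orders $5\le t\le8$ with $\cF_0$ fixed. Our examples need large $d$ and a non-empty $\cF_0$; in particular, we do not settle the case of unit vectors with no initial family.

Section \ref{s2} fixes the notation and collects two tools on the existence of designs. Section \ref{s3} describes the local minimizers with many vectors. Section \ref{s4} contains the main results, and Section \ref{s5} applies them to frame operator distances and to frame homotopy. The construction of small designs is deferred to Section \ref{s6} (Appendix).

\section{Preliminaries}\label{s2}

\subsection{Frame operators and completions of order $t$}

\noindent{\bf Notations and terminology.} Let $d\ge2$, $t\ge1$ and $\I_k=\{1,\dots,k\}$. The unit sphere of $\C^d$ is $\Sp$, with uniform probability $\sigma$. The symmetric power $\mathrm{Sym}^t(\C^d)$ has dimension $D=\binom{d+t-1}{t}$. We write $\cH$ for the real space of its selfadjoint operators, with norm $\|A\|_2=(\tr A^2)^{1/2}$, and $\cH_0$ for the subspace of those with trace zero. For $x\in\C^d$ define $\Phi(x)\in\cH$ by
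\[
\Phi(x)\,v=\langle v,x^{\otimes t}\rangle\,x^{\otimes t}.
\]
Then $\tr\Phi(x)=\|x\|^{2t}$ and $\tr(\Phi(x)\Phi(y))=|\langle x,y\rangle|^{2t}$.

Let $\cP_t$ be the space of real valued polynomials on $\C^d$ that are homogeneous of degree $t$ in $z$ and of degree $t$ in $\bar z$. The formula
\[
p_A(z)=\tr(A\,\Phi(z))
\]
defines an isomorphism $A\mapsto p_A$ from $\cH$ onto $\cP_t$. By Schur's lemma $\int\Phi\,d\sigma=I/D$. A probability measure $\mu$ on $\Sp$ is a \emph{$t$-design} if $\int\Phi\,d\mu=I/D$, that is, if $\mu$ and $\sigma$ agree on $\cP_t$.

For a finite sequence $\cF=\{f_i\}$ we define its frame operator of order $t$, and its residual, by
\[
S_\cF=\sum_i\Phi(f_i),\qquad R_\cF=S_\cF-\frac{\tr S_\cF}{D}\,I\in\cH_0 .
\]
Then
\begin{equation}\label{FP}
\FP_t(\cF)=\tr S_\cF^2=\frac{(\tr S_\cF)^2}{D}+\|R_\cF\|_2^2 ,
\end{equation}
and $\cF$ is tight of order $t$ if and only if $R_\cF=0$.

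\begin{notas}
Squared norms are prescribed by a sequence $\ca=(a_j)_{j\in\I_k}$. Throughout the paper we use the normalization $0<a_j\le1$.
\begin{enumerate}
\item We put $w_j=a_j^t$ and $w(J)=\sum_{j\in J}w_j$. The \emph{weight} of $\ca$ is $w=w(\ca)=w(\I_k)$. For unit norms, $w=k$.
\item $\Ta$ is the product of spheres formed by the sequences $\cG=\{g_j\}_{j\in\I_k}$ with $\|g_j\|^2=a_j$. The \emph{directions} of $\cG$ are the points $g_j/\|g_j\|\in\Sp$.
\item Given $\cF_0$, its completions are the sequences $\cF=(\cF_0,\cG)$ with $\cG\in\Ta$. We let $\Psi(\cG)=\FP_t(\cF_0,\cG)$. By Eq. \eqref{FP}, $\Psi$ differs by a constant from $\|R_\cF\|_2^2=\|R_{\cF_0}+R_\cG\|_2^2$.
\end{enumerate}
\end{notas}

\subsection{Sequences with prescribed norms and frame operator}

\begin{lem}\label{part}
Let $m_1,\dots,m_r\ge0$ have sum $w(\ca)$. Then $\I_k$ is a disjoint union of possibly empty sets $J_1,\dots,J_r$ with $|w(J_l)-m_l|\le1$ for all $l$.
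\end{lem}
\begin{proof}
Make the $l$-th cut at the last partial sum of $(w_j)$ that does not exceed $m_1+\dots+m_l$. Each cut falls short by an amount in $[0,1)$, and the last one is exact.
\end{proof}

The next lemma adapts the implicit function argument of Seymour and Zaslavsky \cite{SZ} to prescribed norms.

\begin{lem}\label{real}
Let $L_1,\dots,L_M$ be subspaces of $\C^d$ with a common unit vector, and let $Z=\Sp\cap\bigcup_iL_i$. Let $Z^\circ\subseteq Z$ contain a dense open subset of each sphere $\Sp\cap L_i$, and let $T$ be in the relative interior of $\conv\Phi(Z)$. There is $\delta>0$ with the following property. If $w=w(\ca)\ge1/\delta$ and
\[
E\in\cH_0\cap\gen\Phi(Z),\qquad\|E\|_2\le\delta w,
\]
then some $\cG\in\Ta$ with directions in $Z^\circ$ satisfies $S_\cG=wT+E$.
\end{lem}
\begin{proof}
The space $V=\cH_0\cap\gen\Phi(Z)$ is spanned by the differences of elements of $\Phi(Z)$. It is also spanned by the velocities $(\Phi\circ\gamma)'(0)$ of smooth curves $\gamma$ in $Z^\circ$. Indeed, if $A$ is orthogonal to all these velocities, then $p_A$ is constant on each sphere $\Sp\cap L_i$. These spheres share a point, so $p_A$ is constant on $Z$ and $A\perp V$. Choose curves $\gamma_1,\dots,\gamma_m$ whose velocities form a basis of $V$.

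The convex sets $\conv\Phi(Z^\circ)$ and $\conv\Phi(Z)$ have the same closure, hence the same relative interior. So we can write $T=\sum_{l\in\I_r}\pi_l\Phi(z_l)$, where all $\pi_l>0$, $\sum_l\pi_l=1$, $z_l\in Z^\circ$, and $z_l=\gamma_l(0)$ for $l\le m$. For probability vectors $\pi'$ and small $s\in\R^m$ let
\[
\Gamma(\pi',s)=\sum_{l\le m}\pi_l'\,\Phi(\gamma_l(s_l))+\sum_{l>m}\pi_l'\,\Phi(z_l)-T\in V .
\]
Then $\Gamma(\pi,0)=0$ and $\partial_s\Gamma(\pi,0)$ is invertible. By the implicit function theorem there is $\delta>0$ such that $\Gamma(\pi',s)=E'$ has a solution $s$ whenever $\max_l|\pi'_l-\pi_l|\le\delta$, $E'\in V$ and $\|E'\|_2\le\delta$.

Apply Lemma \ref{part} with $m_l=\pi_lw$, and solve this equation for $\pi_l'=w(J_l)/w$ and $E'=E/w$. Give the vectors indexed by $J_l$ the direction $\gamma_l(s_l)$ if $l\le m$, and $z_l$ otherwise.
\end{proof}

\begin{rem}\label{full}
For $Z=\Sp$ we have $\gen\Phi(Z)=\cH$. We may take $T=I/D$, because it is the barycenter of a measure with full support. Hence there is $\delta_0=\delta_0(t,d)>0$ such that, if $w(\ca)\ge1/\delta_0$, then every $E\in\cH_0$ with $\|E\|_2\le\delta_0\,w(\ca)$ equals $R_\cG$ for some $\cG\in\Ta$. For such $\ca$, every $\cF_0$ with $\|R_{\cF_0}\|_2\le\delta_0\,w(\ca)$ has a tight completion.
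\end{rem}

\subsection{Small designs}

Carath\'eodory's theorem gives $t$-designs with $O(d^{2t})$ points. We need a smaller exponent. The following result is proved in the Appendix.

\begin{pro}\label{small}
For each $t\ge2$ there is $C_t$ such that, for every $d$, some $t$-design on $\Sp$ is supported on at most $C_t\,d^{\,t+\lfloor t/2\rfloor}$ points.
\end{pro}

\section{Local minima of completions with many vectors}\label{s3}

\subsection{A bound for the residual}

In this subsection $\nabla$, $\Hess$ and $\Delta$ are taken on the sphere $\Sp$. Define $\cL:\cH\to\cH$ by requiring $p_{\cL A}=-\Delta p_A$ on $\Sp$. The restrictions to $\Sp$ of the elements of $\cP_t$ form the sum of the spaces of spherical harmonics of bidegree $(l,l)$, $0\le l\le t$. These are inequivalent irreducible representations of the unitary group, so the corresponding subspaces of $\cH$ are orthogonal. Thus $\cL$ is selfadjoint, its kernel is $\R I$, and its eigenvalues are $\lambda_l=4l(l+d-1)$. Note that $\lambda_t\le t^2\lambda_1$.

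\begin{lem}\label{second}
Let $\cG_0\in\Ta$ be a local minimizer of $\Psi$, with directions $x_j$. Let $R=R_{(\cF_0,\cG_0)}$. Then $\nabla p_R(x_j)=0$ for every $j$, and $\Hess p_R(x_j)\ge0$ for all but fewer than $D^2$ indices $j$.
\end{lem}
\begin{proof}
Move each $x_j$ along a geodesic with initial velocity $v_j$. The first two derivatives of $\Psi$ are
\[
2\sum_jw_j\,dp_R(v_j)\qquad\text{and}\qquad
2\Big\|\sum_jw_j\,d\Phi(v_j)\Big\|_2^2+2\sum_jw_j\Hess p_R(v_j,v_j).
\]
The first one vanishes for all choices of the $v_j$, which gives $\nabla p_R(x_j)=0$.

Suppose that $\Hess p_R(v_j,v_j)<0$ for $D^2$ indices. The corresponding vectors $w_j\,d\Phi(v_j)$ lie in $\cH_0$, so they satisfy a non-trivial relation with real coefficients $c_j$. Use the velocities $c_jv_j$ at these indices, and $0$ at the others. The second derivative is then negative, a contradiction.
\end{proof}

\begin{teo}\label{bound}
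In the situation of Lemma \ref{second}, let $b=\|R_{\cF_0}\|_2+D^2$. Then
\[
\|R\|_2\le t^2\,b\qquad\text{and}\qquad\sum_{j\in\I_k}w_j\,\|\Hess p_R(x_j)\|\le C\,b\,\|R\|_2 ,
\]
where $C$ depends only on $t$ and $d$.
\end{teo}
\begin{proof}
Let $J$ be the set of indices with $\Hess p_R(x_j)\ge0$, and let $B=\sum_{j\notin J}w_j\Phi(x_j)$. Then $\|B\|_2\le D^2$. The norm of a positive semidefinite Hessian is at most its trace. Since $\cL R\in\cH_0$, we get
\begin{align*}
\sum_{j\in J}w_j\|\Hess p_R(x_j)\|&\le\sum_{j\in J}w_j\,\Delta p_R(x_j)=-\tr\big(\cL R\,(R-R_{\cF_0}-B)\big)\\
&\le-\lambda_t^{-1}\|\cL R\|_2^2+b\,\|\cL R\|_2 .
\end{align*}
The left side is non-negative, so $\lambda_1\|R\|_2\le\|\cL R\|_2\le\lambda_tb$. This is the first inequality. The right side is at most $\lambda_tb\|R\|_2$, and each of the fewer than $D^2$ remaining indices contributes at most a constant times $\|R\|_2$. This gives the second.
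\end{proof}

\subsection{Flat designs}

\begin{fed}
A $t$-design $\mu$ is \emph{flat} if there is a non-zero $A\in\cH_0$ such that $\nabla p_A$ and $\Hess p_A$ vanish on the support of $\mu$.
\end{fed}

\begin{teo}\label{criterion}
Suppose that there is no flat $t$-design in dimension $d$. Then there is $\varepsilon>0$ such that, whenever $1+\|R_{\cF_0}\|_2\le\varepsilon\,w(\ca)$, every local minimizer of $\Psi$ on $\Ta$ gives a tight completion, and hence is global. The hypothesis holds for $t\le2$ and every $d$.
\end{teo}
\begin{proof}
Suppose that no such $\varepsilon$ exists. Then there is a sequence of data $(\cF_0,\ca)$ with $b/w\to0$, and of local minimizers with residuals $R\ne0$. After passing to a subsequence, $R/\|R\|_2\to A\in\cH_0\setminus\{0\}$, and the probability measures with mass $w_j/w$ at $x_j$ converge weakly to some $\mu$. By Theorem \ref{bound} we have $(R-R_{\cF_0})/w\to0$, so $\mu$ is a $t$-design. Lemma \ref{second} and the second bound of Theorem \ref{bound} give
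\[
\int\big(\|\nabla p_A\|+\|\Hess p_A\|\big)\,d\mu=0 .
\]
Hence $\mu$ is flat, a contradiction.

Now let $\mu$ be flat, and view $F=p_A$ as a homogeneous polynomial on $\R^n$, where $n=2d\ge4$. At a point $x$ in the support of $\mu$, the polynomial $F-F(x)\|\cdot\|^{2t}$ vanishes to order three. For $t=1$ it must be zero, so $A$ is scalar, a contradiction.

For $t=2$, the Euclidean Hessian matrix satisfies $F''(x)=F(x)(4I+8xx^T)$. Therefore, on the support of $\mu$,
\begin{equation}\label{quartic}
\|F''\|_2^2-\theta\,(\tr F'')^2=0,\qquad\text{where}\quad\theta=\frac{n+8}{(n+2)^2}\le\frac13 .
\end{equation}
The left side of Eq. \eqref{quartic} is a quartic form that is invariant under multiplication by unimodular scalars, so it belongs to $\cP_2$. Hence its integral $Q(F)$ against $\sigma$ is zero.

Since $F$ has mean zero, $F=h_4+\|x\|^2h_2$ with $h_l$ harmonic of degree $l$. The quadratic form $Q$ is $O(n)$-invariant, so $Q(F)=Q(h_4)+Q(\|x\|^2h_2)$. Clearly $Q(h_4)>0$ unless $h_4=0$. Write $h_2=x^TXx$ with $X$ symmetric and traceless, and put $m=\int h_2^2\,d\sigma=2\|X\|_2^2/(n(n+2))$. On $\Sp$, the Hessian matrix of $\|x\|^2h_2$ is
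\[
2h_2I+2X+4(Xxx^T+xx^TX).
\]
Its trace is $2(n+4)h_2$, and its squared norm is $(4n+64)h_2^2+4\|X\|_2^2+64\|Xx\|^2$. Integrating,
\[
Q(\|x\|^2h_2)=2(n+4)\big(n+16-2\theta(n+4)\big)\,m ,
\]
which is positive unless $h_2=0$. Thus $F=0$, again a contradiction.
\end{proof}

\section{Local minima that are not global}\label{s4}

\subsection{A certificate for local minimality}

\begin{fed}
A non-scalar $\Lambda\in\cH$ \emph{supports} $\cG_0\in\Ta$ if every direction of $\cG_0$ is a local minimizer of $p_\Lambda$ on $\Sp$. It supports $\cG_0$ \emph{strictly} if these local minimizers are strict up to a unimodular factor.
\end{fed}

In this case
\begin{equation}\label{side}
\tr\big(\Lambda\,(S_\cG-S_{\cG_0})\big)\ge0\qquad\text{for all $\cG\in\Ta$ near $\cG_0$.}
\end{equation}
In the strict case, equality forces $\cG$ to lie in the \emph{phase orbit} of $\cG_0$, which is the torus obtained by multiplying each vector of $\cG_0$ by a unimodular scalar.

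\begin{lem}\label{cert}
Let $N$ be a norm on $\cH$ and let $\Lambda$ be non-scalar. There is $R\in\cH_0$ with $N(R)=1$ and the following property. If $\Lambda$ supports $\cG_0$ and $S_{\cG_0}-S_0=sR$ with $s>0$, then $\cG_0$ is a local minimizer of $N(S_\cG-S_0)$ on $\Ta$. It is strict up to phases if $\Lambda$ supports $\cG_0$ strictly.
\end{lem}
\begin{proof}
Let $R$ maximize $\tr(\Lambda X)$ over $\{X\in\cH_0:N(X)\le1\}$. The maximum $\beta$ is positive because $\Lambda$ is not scalar. Since $S_\cG-S_0\in\cH_0$,
\[
\beta\,N(S_\cG-S_0)\ge\tr\big(\Lambda(S_\cG-S_0)\big)=\beta s+\tr\big(\Lambda(S_\cG-S_{\cG_0})\big).
\]
Now use Eq. \eqref{side}.
\end{proof}

It remains to find supported sequences of arbitrarily large weight whose residuals stay bounded.

\subsection{Polynomials with prescribed local minima}

The first lemma produces subspaces of local minima that pass through given points.

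\begin{lem}\label{valley}
Let $t\ge2$ and $d\ge4$. Let $K_1,\dots,K_M$ be subspaces of $\C^d$ of dimension at most $2$, and assume that
\begin{equation}\label{count}
4\,(2t)^5\,d^2\,M<\binom{d+t-4}{t-1}^2 .
\end{equation}
Then there are subspaces $L_i\supset K_i$ with $\dim L_i=\dim K_i+1$, and $p\in\cP_t$, such that for every $i\in\I_M$ and $z\in\Sp$,
\begin{equation}\label{expansion}
p(z)=\dist(z,K_i)^{2t-2}\,\dist(z,L_i)^2+O\big(\dist(z,L_i)^3\big).
\end{equation}
In particular $p\ne0$, $p$ vanishes on each $L_i$, and every unit vector of $L_i\setminus K_i$ is a local minimizer of $p$ on $\Sp$.
\end{lem}
\begin{proof}
For $u=(u_i)\in(\C^d)^M$ put $L_i=K_i+\C u_i$. Let $\mathcal N_i$ be the space of those $h\in\cP_{t-1}$ that depend only on the orthogonal projection of $z$ onto $K_i^\perp$, and whose partial derivatives of order at most two vanish on $L_j$ for all $j\ne i$.

The first requirement defines a space whose dimension is at least the right side of Eq. \eqref{count}. There are $\binom{2d+2}2\le4d^2$ real partial derivatives of order at most two. The restriction of each one to $L_j$ is homogeneous of degree at most $2t-2$ in at most six real variables, so it has at most $(2t)^5$ coefficients. By Eq. \eqref{count}, $\mathcal N_i\ne\{0\}$.

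The space $\mathcal N_i$ does not depend on $u_i$. So, when the other vectors are fixed, for almost every $u_i$ there is $h_i\in\mathcal N_i$ with $h_i(u_i)\ne0$. The set of $u$ for which this fails is semialgebraic, hence measurable, and it is null by Fubini's theorem. Choose $u$ outside these $M$ null sets.

Then $u_i\notin K_i$, so $L_i$ projects onto a complex line in $K_i^\perp$. On $L_i$, therefore, $h_i$ is a non-zero real multiple of $\dist(z,K_i)^{2t-2}$. Rescale $h_i$ so that this multiple is $1$, and set
\[
p(z)=\sum_{i\in\I_M}h_i(z)\,\dist(z,L_i)^2\in\cP_t .
\]
On $\Sp$ we have $h_i(z)=\dist(z,K_i)^{2t-2}+O(\dist(z,L_i))$, and $h_j(z)=O(\dist(z,L_i)^3)$ for $j\ne i$. This gives Eq. \eqref{expansion}.
\end{proof}

For isolated minima at generic points we can allow a larger $M$. This is an interpolation problem of Alexander--Hirschowitz type \cite{AH}, here with fixed degree and growing dimension.

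\begin{lem}\label{jets}
Let $t\ge3$, $r=\lfloor d/2t^2\rfloor$ and $1\le M\le\binom{r}{2t-2}$. For almost every $(y_1,\dots,y_M)\in\Sp^M$ there is $p\in\cP_t$ that has, at every $y_i$, a local minimum on $\Sp$ that is strict up to a unimodular factor.
\end{lem}
\begin{proof}
View the elements of $\cP_t$ as functions on projective space. We show that their Taylor polynomials of order two can be prescribed arbitrarily at $M$ generic points. In an affine chart this says that a matrix with real analytic entries has full row rank. So it suffices to find one good configuration, with $M=\binom r{2t-2}$, and we may allow complex coefficients.

Split the coordinates into $r$ blocks, each of size at least $2t^2$. For each $A\subseteq\I_r$ with $|A|=2t-2$, let $u_A=\sum_{s\in A}u_{A,s}$, where $u_{A,s}$ lies in block $s$. Choose these vectors so that any $2t^2$ or fewer of them in the same block are linearly independent.

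Fix a linear form $\ell_A$ that involves only the blocks in $A$ and has $\ell_A(u_A)=1$. Fix also a basis of the linear forms vanishing at $u_A$, each of whose members either involves only the blocks in $A$ or is a coordinate of a block outside $A$. This basis gives coordinates centered at $u_A$ on the chart $\ell_A=1$. It is enough to prescribe, for every $A$, the terms of degree at most two of the restriction of $p$ to this chart. For a monomial $\omega$ in these coordinates and their conjugates, let its \emph{support} be $A$ together with the blocks outside $A$ that occur in $\omega$.

Let $\omega$ be such a monomial at $u_A$, of degree at most two, with support $B$. Since $|B|\le2t$, the set $B$ has fewer than $2t^2$ subsets $A'$ of size $2t-2$. For each $s\in A$ we can thus choose a linear form $\ell_s$ on block $s$ with $\ell_s(u_A)=1$ and $\ell_s(u_{A'})=0$ for all these $A'\ne A$. Multiply $\omega$ by forms $\ell_s$ and $\bar\ell_s$, using every $s\in A$ at least once, to obtain a polynomial $h$ of bidegree $(t,t)$. Then:
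\begin{enumerate}
\item At $u_A$, the polynomial $h$ equals $\omega$ plus multiples of $\omega$ of higher degree.
\item At $u_{A'}$ with $A'\subseteq B$ and $A'\ne A$, it vanishes to order at least $2t-2\ge3$.
\item At $u_{A'}$ with $A'\not\subseteq B$, the support of every monomial of $h$ contains $A'\cup B$, because $h$ has a factor from each block of $B$. This support is strictly larger than $B$.
\end{enumerate}
Order the monomials of degree at most two, at all the points, first by the size of their support and then by degree. In this order the Taylor coefficients of the polynomials $h$ form a triangular matrix with unit diagonal. This proves the claim.
\end{proof}

\subsection{The main results}

\begin{pro}\label{core}
Let $t\ge9$, and let $d$ be large enough in terms of $t$. There are a non-scalar $\Lambda\in\cH$, an operator $T\in\cH$ with $\tr T=1$, and $s_*>0$, with the following property. Whenever $s_*\le s\le w=w(\ca)$, there is $\cG_0\in\Ta$ supported by $\Lambda$ such that
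\[
R_{\cG_0}=s\,(T-I/D).
\]
\end{pro}
\begin{proof}
By Proposition \ref{small} there are $x_1,\dots,x_M\in\Sp$ and a probability vector $\pi$ with
\[
\sum_{i\in\I_M}\pi_i\,\Phi(x_i)=I/D,\qquad M\le C_t\,d^{\,t+\lfloor t/2\rfloor}.
\]
Since $t\ge9$, we have $t+\lfloor t/2\rfloor+2<2t-2$, so Eq. \eqref{count} holds for large $d$. Fix $e\in\Sp$ and apply Lemma \ref{valley} to $K_i=\gen\{e,x_i\}$. We obtain subspaces $L_i$ and a polynomial $p=p_\Lambda$. The operator $\Lambda$ is not scalar, because $p$ is non-zero and vanishes at $e$. Let
\[
Z=\Sp\cap\bigcup_iL_i,\qquad Z^\circ=\Sp\cap\bigcup_i(L_i\setminus K_i).
\]
Every sequence with directions in $Z^\circ$ is supported by $\Lambda$. Choose $T$ in the relative interior of $\conv\Phi(Z)$, let $\delta$ be given by Lemma \ref{real}, and put $s_*=1+(M+2)/\delta$.

Now let $s_*\le s\le w$. We place most of the weight very close to the design, and use the rest to correct the error exactly. By Lemma \ref{part}, split $\I_k$ into sets $J_0,\dots,J_M$ with
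\[
|w(J_0)-s|\le1,\qquad|w(J_i)-\pi_i(w-s)|\le1\quad(i\in\I_M).
\]
Each $x_i$ lies in the closure of $Z^\circ$, so there is $y_i\in Z^\circ$ with $\|\Phi(y_i)-\Phi(x_i)\|_2\le1/w$. For $i\in\I_M$, give the vectors indexed by $J_i$ the direction $y_i$. Set
\[
E=(s-w(J_0))\,T+(w-s)\sum_{i\in\I_M}\pi_i\Phi(x_i)-\sum_{i\in\I_M}w(J_i)\,\Phi(y_i).
\]
Then $E\in\gen\Phi(Z)$, $\tr E=0$ and $\|E\|_2\le M+2\le\delta\,w(J_0)$. By Lemma \ref{real}, we can choose the vectors indexed by $J_0$ with directions in $Z^\circ$ and frame operator $w(J_0)T+E$. The whole sequence has frame operator $sT+(w-s)I/D$, as required.
\end{proof}

The operators $\Lambda$ and $R_{\cG_0}$ above do not depend on $\ca$. This is what allows a single initial family in our main result.

\begin{teo}\label{main}
Let $t\ge9$, and let $d$ be large enough in terms of $t$. There is $c>0$ such that, for every sufficiently large $n_0$, some sequence $\cF_0$ of $n_0$ unit vectors in $\C^d$ has the following properties. For \emph{every} $\ca$ with $w(\ca)\ge n_0$:
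\begin{enumerate}
\item some completion $(\cF_0,\cG)$ with $\cG\in\Ta$ is tight of order $t$;
\item $\Psi$ has a local minimizer $\cG_0\in\Ta$ with $\Psi(\cG_0)=\min\Psi+c^2n_0^2$.
\end{enumerate}
In particular, for every $k\ge n_0$ there is a spurious local minimizer among the completions of $\cF_0$ by $k$ unit vectors.
\end{teo}
\begin{proof}
Take $\Lambda$, $T$ and $s_*$ from Proposition \ref{core}, and take $R$ from Lemma \ref{cert} with $N=\|\cdot\|_2$. Choose $c\in(0,1]$ with $c\,\|R+I/D-T\|_2\le\delta_0$. Let $n_0\ge\max\{1/\delta_0,s_*/c\}$ and $s=c\,n_0$. By Remark \ref{full} there is a sequence $\cF_0$ of $n_0$ unit vectors with
\[
R_{\cF_0}=s\,(R+I/D-T).
\]
Let $w=w(\ca)\ge n_0$. Then $\|R_{\cF_0}\|_2\le\delta_0w$, and item 1 follows from Remark \ref{full}.

Put $S_0=wI/D-R_{\cF_0}$, so that $S_\cG-S_0=R_{(\cF_0,\cG)}$ for all $\cG\in\Ta$. The sequence $\cG_0$ of Proposition \ref{core} satisfies $S_{\cG_0}-S_0=sR$. By Lemma \ref{cert} it is a local minimizer of $\|R_{(\cF_0,\cG)}\|_2$, with value $s$. Item 2 follows from Eq. \eqref{FP} and item 1.
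\end{proof}

\begin{rem}
In Theorem \ref{main} the local minimizer has a residual of norm $c\,n_0$, while $\|R_{\cF_0}\|_2\le n_0$. So the linear dependence on $\|R_{\cF_0}\|_2$ in Theorem \ref{bound} cannot be improved. Also, if the initial family is any fixed proportion of all the vectors, however small, then the spurious value exceeds the minimum by a fixed factor.
\end{rem}

If the initial family may depend on the norms, we reach smaller orders and obtain minimizers that are stable.

\begin{pro}\label{core2}
Let $t\ge5$, and let $d$ be large enough in terms of $t$. There is $b_0>0$ such that, for every $\ca$, some strictly supported $\cG_0\in\Ta$ has $\|R_{\cG_0}\|_2\le b_0$.
\end{pro}
\begin{proof}
Take $x_i$, $\pi_i$ and $M$ as in the proof of Proposition \ref{core}. Since $t\ge5$, we have $t+\lfloor t/2\rfloor<2t-2$, so Lemma \ref{jets} applies for large $d$. Choose points $y_i$ as in that lemma with $\|\Phi(y_i)-\Phi(x_i)\|_2\le1/w$. Split $\I_k$ into sets $J_i$ with $|w(J_i)-\pi_iw|\le1$, and give the vectors indexed by $J_i$ the direction $y_i$. The resulting sequence is strictly supported, and its residual has norm at most $b_0=M+1$.
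\end{proof}

\begin{teo}\label{strict}
Let $t\ge5$, and let $d$ be large enough in terms of $t$. There is $n_0$ such that, for every $\ca$ with $w(\ca)\ge n_0$, some $\cF_0\in\Sp^{n_0}$ has the following properties.
\begin{enumerate}
\item $\Psi$ has a spurious local minimizer on $\Ta$ that is strict up to phases.
\item Every initial family in a neighborhood of $\cF_0$ has both a tight completion and a spurious local minimizer on $\Ta$.
\end{enumerate}
\end{teo}
\begin{proof}
Fix $n_0\ge(b_0+2)/\delta_0$. Let $\cG_0$ be given by Proposition \ref{core2}, strictly supported by $\Lambda$. Take $R$ from Lemma \ref{cert} with $N=\|\cdot\|_2$. By Remark \ref{full}, choose $\cF_0\in\Sp^{n_0}$ with $R_{\cF_0}=R-R_{\cG_0}$. This residual has norm at most $b_0+1$, so $\cF_0$ and all nearby families have tight completions. By Lemma \ref{cert}, $\cG_0$ is a local minimizer of $\rho(\cG)=\|R_{\cF_0}+R_\cG\|_2$ that is strict up to phases, and $\rho(\cG_0)=1$. This proves item 1.

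Choose a compact neighborhood $U$ of the phase orbit of $\cG_0$, and $\eta\in(0,1)$, such that $\rho\ge1$ on $U$ and $\rho\ge1+2\eta$ on the boundary of $U$. If $R_{\cF_0}$ changes by less than $\eta$, the minimum of the new function over $U$ is positive and is attained in the interior of $U$. This proves item 2.
\end{proof}

\section{Applications: frame operator distances and frame homotopy}\label{s5}

For $t=1$, Strawn \cite{Strawn} conjectured that if $S_0$ is the frame operator of some element of $\Ta$, then every local minimizer of $\|S_0-S_\cG\|_2$ on $\Ta$ is global. This was proved in \cite{MRS}. At higher order the statement fails for every choice of norm, even for targets at a fixed distance from a large multiple of the identity.

\begin{teo}
Let $t\ge9$, let $d$ be large enough in terms of $t$, and let $N$ be any norm on $\cH$. There is $E\in\cH_0$ such that, for every $\ca$ of sufficiently large weight $w$, the function
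\[
\Theta(\cG)=N(S_0-S_\cG),\qquad S_0=\frac wD\,I+E,
\]
has minimum $0$ on $\Ta$ and has a local minimizer with positive value.
\end{teo}
\begin{proof}
Take $\Lambda$, $T$ and $s_*$ from Proposition \ref{core}, take $R$ from Lemma \ref{cert}, and put $E=s_*(T-I/D-R)$. For large $w$ the minimum is $0$, by Remark \ref{full}. The sequence $\cG_0$ of Proposition \ref{core} with $s=s_*$ satisfies $S_{\cG_0}-S_0=s_*R$, so Lemma \ref{cert} applies.
\end{proof}

In particular, the spurious minimizers cannot be removed by changing the positive weights given to the spaces of harmonics, a freedom that is used in \cite{SW,Wom}.

The frame homotopy theorem says that, for $t=1$, the complex frames with prescribed norms and prescribed frame operator form a connected set \cite{CMS,NS}. This also fails at higher order, for arbitrarily large weight and with bounded residual.

\begin{teo}
Let $t\ge5$, and let $d$ be large enough in terms of $t$. For every $\ca$ of sufficiently large weight $w$, there is $S\in\cH$ with $\|S-wI/D\|_2\le b_0$ such that the set $\{\cG\in\Ta:S_\cG=S\}$ is disconnected.
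\end{teo}
\begin{proof}
Let $\cG_0$ be the sequence constructed in Proposition \ref{core2}, and let $S=S_{\cG_0}$. By the strict form of Eq. \eqref{side}, the phase orbit of $\cG_0$ is open in this set. It is also compact, so it suffices to find an element outside the orbit.

The sequence $\cG_0$ lies on at most $M$ complex lines. Place the first $M+1$ vectors of a new sequence on distinct lines. The residual that the remaining vectors must have, in order to give the frame operator $S$, has norm at most $b_0+M+1$. For large $w$ it can be attained, by Remark \ref{full}. The new sequence is not in the phase orbit of $\cG_0$.
\end{proof}

\section{Appendix: construction of small designs}\label{s6}

We prove Proposition \ref{small}. The idea of matching Gaussian moments and then replacing independent variables by variables with limited independence comes from Kuperberg \cite{Kup} and Dillon \cite{Dil}. The phases below are those of the Bose--Chowla construction \cite{BC}; see \cite{ABPR} for a recent use of Sidon sets when $t=2$. We also use the following fact from \cite{ABI}: for fixed $t$, one can define $n$ fair coins, any $t$ of which are independent, on a probability space with $O(n^{\lfloor t/2\rfloor})$ points.

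For a rotation invariant complex random variable $\xi$ with finite moments, define the formal power series
\[
K_\xi(z)=\log\sum_{m\ge0}\E|\xi|^{2m}\,\frac{z^m}{m!^2}=\sum_{m\ge1}\kappa_m(\xi)\,z^m .
\]
The binomial theorem shows that $K_\xi$ is additive on independent sums. Also $\kappa_m(\lambda^{1/2}\xi)=\lambda^m\kappa_m(\xi)$, and a complex Gaussian of variance $v$ has $K_\xi=vz$. If $\theta$ is uniform on the unit circle, then
\[
e^{K_\theta(z)}=\sum_{m\ge0}\frac{z^m}{m!^2}=\prod_{l\ge1}\Big(1+\frac{4z}{j_l^2}\Big),
\]
where the $j_l$ are the positive zeros of the Bessel function $J_0$. Hence $\beta_m=\kappa_m(\theta)$ is non-zero for every $m$, and $\beta_2<0$.

Call a variable \emph{simple} if it is a finite, possibly empty, sum $\sum_s\lambda_s^{1/2}\theta_s$ with $\lambda_s>0$ and independent uniform phases $\theta_s$. Its coefficients are $\kappa_m=\beta_m\sum_s\lambda_s^m$. A \emph{block} is a variable that equals one of two simple variables $\eta_1,\eta_2$, chosen by an independent fair coin. Its series is
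\begin{equation}\label{block}
\frac{K_{\eta_1}+K_{\eta_2}}2+\log\cosh\frac{K_{\eta_1}-K_{\eta_2}}2 .
\end{equation}

\begin{lem}\label{signs}
For each $m\ge2$, the coefficient $\kappa_m$ takes both signs on blocks.
\end{lem}
\begin{proof}
For $v>0$ the series $vz$ is a coefficientwise limit of series of simple variables, namely of $rK_\theta(vz/r)$ as $r\to\infty$. Since we seek strict signs, we may add $vz$ to $K_{\eta_1}$ or to $K_{\eta_2}$ in Eq. \eqref{block}.

For $m=2$, the choice $K_{\eta_1}=z$, $K_{\eta_2}=0$ gives $\kappa_2=1/8$, while $\beta_2<0$.

Let $m\ge3$. By a Vandermonde Jacobian, the vectors $(\kappa_1,\dots,\kappa_m)$ of simple variables contain an open set. Their differences form an additive group, which is therefore all of $\R^m$. So there are simple $\eta,\eta'$ with $K_\eta-K_{\eta'}\equiv2z^{m-1}$ modulo $z^{m+1}$. Take $K_{\eta_1}=nK_\eta$ and $K_{\eta_2}=nK_{\eta'}$, and add $2\alpha z$ to one of the two. The coefficient of $z^m$ in Eq. \eqref{block} is
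\[
n\Big(\frac{\kappa_m(\eta)+\kappa_m(\eta')}2\pm\alpha\Big)+c(\alpha),
\]
where $c(\alpha)$ does not depend on $n$ and either sign can be chosen. Take first $\alpha$ and then $n$ large.
\end{proof}

\begin{lem}\label{gauss}
For each $t\ge2$ there is a finite sum $\xi$ of independent blocks with $\kappa_1(\xi)>0$ and $\kappa_2(\xi)=\dots=\kappa_t(\xi)=0$.
\end{lem}
\begin{proof}
Let $\Sigma\subseteq\R^{t-1}$ be the additive semigroup of vectors $(\kappa_2,\dots,\kappa_t)$ of those sums of independent blocks that have $\kappa_1>0$. No non-zero linear functional is non-negative on $\Sigma$. Indeed, let $m$ be the largest index that it involves. Take a block whose $\kappa_m$ makes that term negative, and multiply the block by a large constant.

Hence finitely many elements of $\Sigma$ generate $\R^{t-1}$ as a convex cone. Their combinations with non-negative integer coefficients come within some fixed distance $\rho$ of every point. By the Vandermonde argument, $\Sigma$ also contains an open ball, with center $y$ and radius $\varepsilon$ say. It then contains the ball with center $ny$ and radius $n\varepsilon$, for every $n\ge1$. Choose $n$ with $n\varepsilon>\rho$, and a combination $v$ with $\|v+ny\|\le\rho$. Then $-v\in\Sigma$, and so $0\in\Sigma$.
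\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Let the coordinates of $x\in\C^d$ be independent copies of the variable $\xi$ of Lemma \ref{gauss}. The moments of $x$ of bidegree $(t,t)$ are those of a unitarily invariant Gaussian vector. Hence $\E\,\Phi(x)$ is a positive multiple of $I$.

The vector $x$ is built from phases $\theta_1,\dots,\theta_n$, where $n=O(d)$, and from $O(d)$ coins. Each coordinate is a linear combination of phases, in which the coefficient of each phase depends on a single coin. A monomial of bidegree $(t,t)$ in $x$ therefore expands into terms
\[
(\text{product of coefficients})\cdot\theta_{s_1}\cdots\theta_{s_t}\,\bar\theta_{s_1'}\cdots\bar\theta_{s_t'} .
\]
The product of phases has mean zero unless the multisets $\{s_l\}$ and $\{s'_l\}$ are equal. When they are equal, this product is $1$ and the term depends on at most $t$ coins.

Choose a prime $q$ with $\max\{n,t\}<q\le2\max\{n,t\}$. Replace the phases by
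\[
\theta_s=\exp\big(2\pi i\,(b_1s+b_2s^2+\dots+b_ts^t)/q\big),
\]
with $(b_1,\dots,b_t)$ uniform in $(\mathbb Z/q\mathbb Z)^t$. By Newton's identities, two multisets of $t$ residues with the same first $t$ power sums are equal. So the means of the products of phases above do not change. Independently of the phases, replace the coins by the $t$-wise independent coins of \cite{ABI}. Then $\E\,\Phi(x)$ is unchanged, and $x$ now takes $O(d^{\,t+\lfloor t/2\rfloor})$ values.

For each non-zero value $x$, give the point $x/\|x\|$ a mass proportional to $\|x\|^{2t}$ times the probability of that value. The resulting probability measure is the required $t$-design.
\end{proof}

\end{document}
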